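\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\BBP}{\mathbb{P}}
\newcommand{\BBE}{\mathbb{E}}
\DeclareMathOperator{\tcl}{tcl}

\title{Topological cliques in random subgraphs of graphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any finite graph of average degree at least $k$, and form $G_p$ by retaining its edges independently with probability $p$. We prove that asymptotically almost surely (i) if $(1+\varepsilon)/k\le p=o(k^{-1/2})$, then $G_p$ contains a subdivision of a clique whose order is asymptotic to the maximum degree of the binomial random graph $G(k+1,p)$, and (ii) if $p\ge k^{-1/2}$, then $G_p$ contains a subdivision of a clique of order $\Omega(\sqrt k)$. For $p=(1+\varepsilon)/k$ the order in (i) is $(1-o(1))\log k/\log\log k$. The first result is asymptotically sharp, and extends a 1979 theorem of Ajtai, Koml\'os, and Szemer\'edi from complete graphs to all host graphs. The second shows that the subdivision theorem of Bollob\'as--Thomason and Koml\'os--Szemer\'edi survives random sparsification down to the smallest possible order of $p$.
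\end{abstract}

\section{Introduction}

A \emph{subdivision} of $K_t$, or \emph{topological clique} of order $t$, consists of $t$ \emph{branch vertices} joined in pairs by internally disjoint paths. Let $\tcl(G)$ be the largest order of a topological clique in $G$. How large this parameter must be in a graph with many edges is one of the classical problems of extremal graph theory. Mader \cite{Mader67} showed in 1967 that it tends to infinity with the average degree. He, and independently Erd\H{o}s and Hajnal, conjectured that average degree $k$ forces $\tcl(G)=\Omega(\sqrt k)$, and this was proved by Bollob\'as and Thomason \cite{BoTh} and by Koml\'os and Szemer\'edi \cite{KoSz}. The bound is tight for $K_{k,k}$, where every pair of branch vertices on one side uses up a vertex of the other side.

For $p\in[0,1]$, we write $G_p$ for the random spanning subgraph of $G$ in which edges are retained independently with probability $p$. Our graphs and probabilities depend on an integer $k$, a lower bound on the average degree. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $k\to\infty$. All graphs are finite, but the number of vertices may be arbitrarily large in terms of $k$.

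When $G$ is complete, $G_p$ is the binomial random graph $G(n,p)$, whose topological cliques have long been understood. For constant $p<1$, Erd\H{o}s and Fajtlowicz \cite{ErFa} and Bollob\'as and Catlin \cite{BoCa} showed that their largest order is $\Theta(\sqrt n)$. For $(1+\varepsilon)/n\le p=o(n^{-1/2})$, Ajtai, Koml\'os, and Szemer\'edi \cite{AjKoSz} proved that the trivial obstruction is essentially the only one: a.a.s.\ $\tcl(G(n,p))$ is asymptotic to the maximum degree.

Many properties of $G(k+1,p)$ are now known to hold in $G_p$ for every $G$ of minimum degree at least $k$. For long paths and cycles this was shown by Krivelevich, Lee, and Sudakov \cite{KrLeSu}; see also \cite{GlNaSu,Riordan}. Under the weaker assumption of average degree $k$, long cycles were recently found by Christoph, M\"uyesser, and Wigderson \cite{ChMuWi}, and large components by Christoph, Morawski, and Wigderson \cite{ChMoWi}. Closest to our subject, Frieze and Krivelevich \cite{FrKr} proved that for minimum degree $k$ and $p=(1+\varepsilon)/k$ the graph $G_p$ is a.a.s.\ non-planar, and asked for the order of its largest complete minor. Erde, Kang, and Krivelevich \cite{ErKaKr} obtained a complete minor of order $\Omega(\sqrt{k/\log k})$. These results do not give even a subdivision of $K_5$, since cubic graphs can have arbitrarily large complete minors.

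In this paper we solve the corresponding problem for subdivisions. Put
\[
\Lambda(\mu,x)=x\log(x/\mu)-x+\mu ,
\]
and let $D(k,p)$ be the unique real $x>pk$ with $\Lambda(pk,x)=\log k$. For $p\ge1/k$, this is the asymptotic value of the maximum degree of $G(k+1,p)$.

\begin{thm}\label{thm:main}
Fix $\varepsilon>0$. If $G$ has average degree at least $k$ and $\frac{1+\varepsilon}{k}\le p=o(k^{-1/2})$, then a.a.s.\ $\tcl(G_p)\ge(1-\varepsilon)D(k,p)$.
\end{thm}

Thus we get a topological clique of order $(1-o(1))\frac{\log k}{\log\log k}$ as soon as $p=\frac{1+\varepsilon}{k}$, and of order $(1-o(1))pk$ when $\log k\ll pk\ll\sqrt k$. The case $G=K_{k+1}$ is the theorem of Ajtai, Koml\'os, and Szemer\'edi, and it shows that the bound is asymptotically sharp for every $p$ in the range. The range is essentially optimal too. For $p=\frac{1-\varepsilon}{k}$ the graph $G(k+1,p)$ a.a.s.\ has no subdivision of $K_4$, and for $p\ge Ck^{-1/2}$ with $C$ large the conclusion fails for $K_{k,k}$.

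Our second theorem gives the order of magnitude for all supercritical $p$.

\begin{thm}\label{thm:all}
There is an absolute constant $c>0$ such that for every fixed $\varepsilon>0$ the following holds. If $G$ has average degree at least $k$ and $p\ge\frac{1+\varepsilon}{k}$, then a.a.s.
\[
\tcl(G_p)\ge c\min\big\{D(k,p),\sqrt k\big\}.
\]
In particular, a.a.s.\ $\tcl(G_p)\ge c\sqrt k$ whenever $p\ge k^{-1/2}$.
\end{thm}

Hence, up to a constant factor, the worst host is always $K_{k+1}$ or $K_{k,k}$. Theorem \ref{thm:all} is also a robust form of the theorem of \cite{BoTh,KoSz}. It says that a graph of average degree $Ct^2$ a.a.s.\ still contains a subdivision of $K_t$ when its edges are retained with probability only $1/t$. With probability $o(1/t)$, there need not be any vertex of degree $t-1$ left.

Let us compare this with what deterministic results give. Applying \cite{BoTh,KoSz} directly to $G_p$ yields order $\Omega(\sqrt{pk})$. Yang and Yang \cite{YaYa}, improving on \cite{ImKiKiLi} and confirming a conjecture of Liu and Montgomery \cite{LiMo}, proved that average degree $d$ forces a topological clique of order $\Omega(\min\{d,\sqrt{x/\log x}\})$. Here $x$ is the smallest order of a subgraph whose average degree is at least a small constant times $d$. Even for $G(k+1,p)$, this gives at most a constant times $\min\{pk,\sqrt{k/\log k}\}$, which is bounded for $p=O(1/k)$ and is always $o(\sqrt k)$.

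The proof has two parts. When $pk=k^{o(1)}$, the branch vertices may have to be vertices of very atypical degree. We cover much of $G$ by large connected sets, so few in number that even these rare vertices outnumber them, and reduce the problem to one on linear hypergraphs. When $pk$ is a power of $k$, we find a locally sparse expander in $G_p$ and argue deterministically. Section \ref{sec:prelim} collects our tools. The two ranges are treated in Sections \ref{sec:small} and \ref{sec:large}, and Theorems \ref{thm:main} and \ref{thm:all} are deduced at the start of Section \ref{sec:large}.

\medskip
\noindent\textbf{Notation}. Throughout, $d=pk$ and $D=D(k,p)$. We write $\deg(v,X)$ for the number of neighbors of $v$ in $X$ and $e(X)$ for the number of edges inside $X$, and put $e(X,Y)=\sum_{v\in X}\deg(v,Y)$. A subscript names the graph when needed. A \emph{separation} of a graph is a pair $(A,B)$ of vertex sets which together cover the graph, with no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{$K_h$-model} is a family of $h$ disjoint connected vertex sets, called \emph{branch sets}, with an edge between every two. Logarithms are natural, and $k$ is assumed to be large. To prove that a probability tends to $1$ it is enough to do so along a subsequence of any given subsequence, so we pass to subsequences freely.

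\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

If $p_1+p_2+p_3\le p$, then the union of independent graphs $G_{p_1},G_{p_2},G_{p_3}$ can be coupled to lie inside $G_p$. This lets us expose $G_p$ in rounds. We use three standard inequalities, all of which can be found in \cite{BoLuMa}.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item \emph{Chernoff's inequality.} If $X$ is binomial with mean $\mu$, then $\BBP(X\le(1-\lambda)\mu)\le e^{-\lambda^2\mu/2}$ for $\lambda>0$, and $\BBP(X\ge x)\le e^{-\Lambda(\mu,x)}$ for $x\ge\mu$. In particular, $\BBP(X\ge x)\le2^{-x}$ for $x\ge6\mu$.
\item \emph{Harris's inequality.} Any two increasing events in $G_q$ are nonnegatively correlated.
\item \emph{The Efron--Stein inequality.} If a function of $G_q$ changes by at most $b$ when one edge is added or removed, then its variance is at most $qb^2e(G)$.
\end{itemize}

For $d\ge1$, the definition of $D$ shows that $D\to\infty$ and $D\le\max\{e^2d,\log k\}$. Moreover, $D=(1+o(1))\frac{\log k}{\log\log k}$ if $d$ is bounded, and $D=(1+o(1))d$ if $d\gg\log k$. By convexity, $\Lambda(d,(1+\varepsilon)D)\ge(1+\varepsilon)\log k$. So a.a.s.\ all degrees in $G(k+1,p)$ are below $(1+\varepsilon)D$, which is the sharpness of Theorem \ref{thm:main}. We also need an estimate in the other direction.

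\begin{lem}\label{lem:tail}
Fix $\varepsilon\in(0,\frac1{10}]$ and $\theta\in(0,1]$, and let $1\le d=k^{o(1)}$. Assume that $\theta=1-\varepsilon$ or that $d$ is bounded. If $X$ is binomial with parameters $\ell$ and $q$, where $q\le p$ and $\ell q\ge\theta d$, then
\[
\BBP\big(X\ge\lfloor(1-\varepsilon)D\rfloor\big)\ge k^{-1+\varepsilon-o(1)},
\]
uniformly in $\ell$ and $q$.
\end{lem}
\begin{proof}
Put $r=\lfloor(1-\varepsilon)D\rfloor$ and $\mu=\theta d$. By decreasing $q$ we may assume that $\ell q=\mu$. Since $\ell\ge\theta k$ and $r,\mu=k^{o(1)}$, Stirling's formula gives
\[
\BBP(X=r)=(1+o(1))e^{-\mu}\frac{\mu^r}{r!}=k^{-o(1)}e^{-\Lambda(\mu,(1-\varepsilon)D)}.
\]
If $\theta=1-\varepsilon$, then $\Lambda(\mu,(1-\varepsilon)D)=(1-\varepsilon)\Lambda(d,D)=(1-\varepsilon)\log k$. Any other constant $\theta$ changes this quantity by $O(D)$, which is $o(\log k)$ when $d$ is bounded.
\end{proof}

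\subsection{Depth first search}

Krivelevich, Lee, and Sudakov \cite{KrLeSu}, following \cite{KrSu}, run depth first search on $G_p$ and expose an edge only when the search asks about it. Few answers can be positive, so few questions are asked in total. We use their argument in the following form.

\begin{lem}\label{lem:dfs}
Let $F$ be a spanning subgraph of a graph $\Gamma$ with at most $r$ components, where $r\to\infty$. Then a.a.s.\ at most $2r/q$ edges of $\Gamma$ join different components of $F\cup\Gamma_q$.
\end{lem}
\begin{proof}
Contract the components of $F$, keeping parallel edges, and run depth first search on the random subgraph of the resulting multigraph. The search queries the edges from its current vertex to unvisited vertices one at a time. It moves forward on a positive answer and retreats when there is nothing left to query. When a tree is complete, it restarts from an unvisited vertex. No edge is queried twice, so the answers may be read from a sequence of independent Bernoulli variables with parameter $q$.

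Each positive answer leads to a new vertex, so there are fewer than $r$ of them. By Chernoff's inequality, the first $\lfloor2r/q\rfloor$ terms of the sequence a.a.s.\ contain at least $r$ ones, and then at most $2r/q$ queries are made. Every edge between different trees of the search has been queried, and the lemma follows.
\end{proof}

\subsection{Minors and disjoint paths}

We rely on three known theorems, due respectively to Bollob\'as and Thomason \cite{BoTh}, to Alon, Seymour, and Thomas \cite{AlSeTh}, and to Robertson and Seymour \cite[Section 5]{RoSe}.

\begin{thm}\label{thm:BT}
A graph with $n\ge1$ vertices and at least $256t^2n$ edges contains a subdivision of $K_t$.
\end{thm}

\begin{thm}\label{thm:AST}
An $n$-vertex graph with no $K_h$-model has a separation $(A,B)$ of order at most $h^{3/2}n^{1/2}$ with $|A\setminus B|,|B\setminus A|\le2n/3$.
\end{thm}

\begin{thm}\label{thm:RS}
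Let $Y$ be a set of vertices in a graph with a given $K_h$-model, where $h\ge\frac32|Y|$. Suppose that there is no separation $(A,B)$ of order less than $|Y|$ with $Y\subseteq A$ and with a branch set inside $B\setminus A$. Then for every partition of $Y$ into nonempty sets $Y_i$, there are disjoint connected subgraphs $T_i$ with $V(T_i)\cap Y=Y_i$.
\end{thm}

Call a vertex set \emph{linked} if every family of disjoint pairs of its elements can be joined by vertex-disjoint paths. The following consequence of Theorem \ref{thm:RS} needs no connectivity assumption.

\begin{lem}\label{lem:link}
Let $Z$ be a nonempty set of vertices in a graph $\Gamma$ with a given $K_h$-model, where $h\ge3|Z|$. Then $\Gamma$ has a separation $(A,B)$ of order at most $|Z|$ such that $Z\subseteq A$, at least $h-|Z|$ branch sets lie in $B\setminus A$, and $A\cap B$ is linked.
\end{lem}
\begin{proof}
Consider the separations $(A,B)$ with $Z\subseteq A$ and with a branch set inside $B\setminus A$. One of them is $(Z,V(\Gamma))$. Choose one of minimum order and put $Y=A\cap B$. At least $h-|Z|\ge2|Y|$ branch sets avoid $Y$. They all lie in $B\setminus A$, since they are connected and pairwise adjacent.

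We apply Theorem \ref{thm:RS} to $Y$ and these branch sets in $\Gamma[B]$. Its hypothesis holds, because a separation $(A',B')$ violating it would give the separation $(A\cup A',B')$ of $\Gamma$, of order $|A'\cap B'|<|Y|$, contrary to our choice. Partitioning $Y$ into pairs and singletons shows that $Y$ is linked.
\end{proof}

\subsection{Vertices of large degree}

The next lemma allows us to bound the maximum degree of the host. It uses the familiar device of treating the vertices on the large side of an unbalanced bipartite graph as edges on the small side; see, e.g., \cite{KuOs}.

\begin{lem}\label{lem:hubs}
Fix $\zeta\in(0,1)$, let $p\ge1/k$, and let $t\to\infty$ be an integer with $t^2\le\zeta k/5000$. Suppose that $G$ has average degree at least $k$, and has no subgraph with average degree at least $(1-\zeta)k$ and maximum degree at most $t^3k$. Then a.a.s.\ $\tcl(G_p)\ge t$.
\end{lem}
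\begin{proof}
Pass to a subgraph of minimum order $n$ with average degree at least $k$, and delete edges until $\lceil kn/2\rceil$ remain. Now $e(U)\le k|U|$ for every set $U$. Let $B$ be the set of vertices of degree more than $t^3k$, so that $|B|\le2n/t^3$. By assumption, more than $\zeta kn/2$ edges meet $B$.

Let $A$ be the set of vertices outside $B$ with at least $\zeta k/4$ neighbors in $B$. Then
\[
k(|A|+|B|)\ge e(A,B)\ge\zeta kn/4-k|B|,
\]
so $|A|\ge\zeta n/5$. Each $v\in A$ has at least two $G_p$-neighbors in $B$ with probability at least some $\pi=\pi(\zeta)>0$. When it does, choose two of them uniformly at random. By symmetry, this is a uniformly random pair from $N_G(v)\cap B$. Go through $A$ one vertex at a time, and let $J$ be the simple graph on $B$ formed by the pairs chosen so far. Since $G_p$ contains a subdivision of $J$, it is enough to find a subdivision of $K_t$ in $J$.

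Call the step at $v$ \emph{full} if $J$ already contains at least half of the pairs from $N_G(v)\cap B$. Given the past, a step is full or adds a new edge with probability at least $\pi/2$. Hence a.a.s.\ some step is full, or in the end $e(J)\ge\pi|A|/4\ge256t^2|B|$. In the first case, $J$ has a subgraph of average degree at least $\zeta k/8-1\ge512t^2$. In both cases Theorem \ref{thm:BT} applies.
\end{proof}

\section{Small edge probabilities}\label{sec:small}

This section is devoted to the following case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:small}
Fix $\varepsilon\in(0,\frac1{10}]$. If $G$ has average degree at least $k$ and $1+\varepsilon\le d=k^{o(1)}$, then a.a.s.\ $\tcl(G_p)\ge(1-\varepsilon)D$.
\end{thm}

\subsection{Subdivisions from linear hypergraphs}

A hypergraph is \emph{linear} if any two hyperedges share at most one vertex. We call its vertices \emph{points}. Its \emph{incidence graph} is the bipartite graph which joins each hyperedge to its points. In our application the points will be contracted sets, which cannot serve as branch vertices. We therefore need a subdivision that branches only at hyperedges. The proof adapts Mader's argument \cite{Mader72} for finding highly connected subgraphs.

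\begin{lem}\label{lem:hyper}
Let $r\ge2$, $s=r(r+1)$ and $L=10^4s^2$. If a linear $r$-uniform hypergraph with $n\ge1$ points has at least $Ln$ hyperedges, then its incidence graph contains a subdivision of $K_{r+1}$ whose branch vertices are hyperedges.
\end{lem}
\begin{proof}
For a set $U$ of points, let $e(U)$ be the number of hyperedges inside $U$. By linearity, $e(U)\le\binom{|U|}2$. Choose a minimal set $U$ with
\[
|U|\ge4s\qquad\text{and}\qquad e(U)\ge L(|U|-2s).
\]
The set of all points has these properties, so $U$ exists. From $\binom{|U|}2\ge L|U|/2$ we get $|U|>L$. By minimality, every point of $U$ therefore lies in more than $L$ hyperedges inside $U$. Let $\Gamma$ be the incidence graph of the hypergraph induced on $U$.

\begin{claim}\label{claim:conn}
If $S$ consists of at most $s$ points and at most $2s$ hyperedges, then all points of $\Gamma-S$ lie in one component.
\end{claim}
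\begin{proof}
Otherwise $U=U_1\cup U_2$ for two proper subsets with $U_1\cap U_2=S\cap U$, such that every hyperedge outside $S$ lies inside $U_1$ or $U_2$. A point of $U_i\setminus S$ lies in more than $L-2s$ hyperedges inside $U_i$, so $|U_i|\ge4s$ by linearity. Minimality now gives
\[
e(U)\le e(U_1)+e(U_2)+2s<L(|U|+s-4s)+2s<L(|U|-2s),
\]
a contradiction.
\end{proof}

Choose disjoint hyperedges $e_0,\ldots,e_r$ inside $U$ greedily. This is possible because a point outside the hyperedges already chosen lies in at most $r^2$ hyperedges that meet them. Let $Z$ be the set of their $s$ points, and let $\Gamma'=\Gamma-\{e_0,\ldots,e_r\}$.

Pick one pair of points from each other hyperedge inside $U$. By linearity the pairs are distinct, so they form a graph on $U$ with at least $L|U|/2-(r+1)\ge256(3s)^2|U|$ edges, and $\Gamma'$ contains a subdivision of this graph. By Theorem \ref{thm:BT}, $\Gamma'$ has a $K_{3s}$-model in which every branch set contains a point.

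Let $(A,B)$ be the separation of $\Gamma'$ given by Lemma \ref{lem:link}. There is a point in $B\setminus A$. By Claim \ref{claim:conn} with $S=(A\cap B)\cup\{e_0,\ldots,e_r\}$, there is none in $A\setminus B$. Thus $Z\subseteq A\cap B$, and $Z$ is linked in $\Gamma'$. Name the points of $e_i$ as $z_{ij}$ for $j\ne i$, and join $z_{ij}$ to $z_{ji}$ for all $i<j$ by disjoint paths. Adding $e_0,\ldots,e_r$ gives the subdivision.
\end{proof}

\subsection{Finding the subdivision}

Let $G$ and $p$ be as in Theorem \ref{thm:small}. By Lemma \ref{lem:hubs} with $t=\lceil D\rceil$ and $\zeta=\varepsilon/10$, we may replace $G$ by a graph with
\begin{equation}\label{eq:host}
\text{$n$ vertices, average degree at least $(1-\tfrac{\varepsilon}{10})k$, and maximum degree $\Delta=k^{1+o(1)}$.}
\end{equation}
We may also assume that $d$ is bounded or tends to infinity. Set
\[
(p_1,p_2,p_3)=
\begin{cases}
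\big(\frac{1+\varepsilon/2}{k},\frac{\varepsilon}{4k},\frac{\varepsilon}{4k}\big)&\text{if $d$ is bounded,}\\[3pt]
\big(0,\frac{\varepsilon}{2}p,(1-\frac{\varepsilon}{2})p\big)&\text{if $d\to\infty$,}
\end{cases}
\]
and let $\delta=\varepsilon/5$ and $m=\lceil k^{1-3\delta}\rceil$. The first two rounds produce the following structure.

\begin{lem}\label{lem:pieces}
There is a constant $\theta\in(0,1]$, equal to $1-\varepsilon$ if $d\to\infty$, for which the following holds a.a.s. There are disjoint vertex sets, called \emph{pieces}, with union $Y$, and a set $X$ disjoint from $Y$, such that
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(a)] every piece is connected in $G_{p_1}\cup G_{p_2}$ and has size between $m$ and $m'=mk^{o(1)}$;
\item[(b)] $|X|\ge nk^{-o(1)}$;
\item[(c)] $p_3\deg_G(v,Y)\ge\theta d$ for every $v\in X$.
\end{itemize}
\end{lem}

We prove the lemma in the next subsection, and first show how it yields the theorem.

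\begin{proof}[Proof of Theorem \ref{thm:small}]
Condition on the outcome of Lemma \ref{lem:pieces}, and expose $G_{p_3}$ between $X$ and $Y$. Put $r=\lfloor(1-\varepsilon)D\rfloor$ and $\pi=k^{-1+4\delta}$. By Lemma \ref{lem:tail}, each $v\in X$ receives at least $r$ neighbors in $Y$ with probability at least $\pi$. When it does, we toss an additional coin to decide whether $v$ is \emph{active}, with the bias chosen so that $v$ is active with probability exactly $\pi$.

For an active $v$, let $S_v$ be a uniformly random $r$-subset of its $G_{p_3}$-neighbors in $Y$. These experiments are independent for different $v$. Given that $v$ is active, $S_v$ is by symmetry a uniformly random $r$-subset of $N_G(v)\cap Y$, a set of size at least $\theta k$.

Call an active vertex $v$ \emph{spoiled} if two vertices of $S_v$ lie in the same piece, or if some two pieces are both met by $S_v$ and by $S_w$ for another active $w$. Condition on $v$ being active. The first event has probability at most $r^2m'/(\theta k)=o(1)$. For the second, fix $S_v$ and two pieces $P,P'$ that it meets. The expected number of active $w\ne v$ for which $S_w$ meets both is at most
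\[
\sum_{w\in X}\pi\deg_G(w,P)\,|P'|\Big(\frac r{\theta k}\Big)^2
\le\pi\Delta\Big(\frac{m'r}{\theta k}\Big)^2=k^{-2\delta+o(1)}.
\]
There are at most $r^2=k^{o(1)}$ choices of $P$ and $P'$, so $v$ is spoiled with probability $o(1)$.

Since $n\ge k/2$, we have $\pi|X|\to\infty$. By the inequalities of Chernoff and Markov, a.a.s.\ at least $\pi|X|/2\ge nk^{-1+4\delta-o(1)}$ vertices are active and not spoiled. Regard the pieces as points, and each such vertex $v$ as the hyperedge formed by the $r$ pieces that $S_v$ meets. This is a linear $r$-uniform hypergraph with at most $n/m\le nk^{-1+3\delta}$ points. It has at least $k^{\delta-o(1)}$ times as many hyperedges as points, so Lemma \ref{lem:hyper} applies.

In the resulting subdivision, every point that is used is an internal vertex of a single path. The pieces are connected and disjoint from each other and from $X$, so each such point can be replaced by a path inside its piece. This gives a subdivision of $K_{r+1}$ in $G_p$, and $r+1\ge(1-\varepsilon)D$.
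\end{proof}

\subsection{Constructing the pieces}

By Lemma \ref{lem:dfs}, once components are moderately large, one more round puts the two ends of almost every edge of $G$ between them into the same component. Components of order $o(k)$ can hold only few of these edges, so the new components must be very large. If $d\to\infty$, we can start this argument from single vertices. If $d$ is bounded, we start from the following lemma. That average degree $k$ makes $p=\frac{1+\varepsilon}{k}$ supercritical was shown in \cite{ChMoWi}, but we need to control a positive fraction of all edges. The parameter $h$ in the proof is the ghost field of percolation theory; see \cite{AiBa}.

\begin{lem}\label{lem:super}
Let $G$ satisfy \eqref{eq:host}, and let $q=\frac{1+\varepsilon/2}{k}$ and $s=\lceil\log k\rceil$. Let $Y_1$ be the union of the components of $G_q$ of order at least $s$. Then a.a.s.\ $e_G(Y_1)=\Omega(nk)$, with a constant depending only on $\varepsilon$.
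\end{lem}
\begin{proof}
With $\beta=\varepsilon/4$ we have $2qe(G)\ge(1+\beta)n$. Consider the branching process whose types are the vertices of $G$. In it an individual of type $v$ has, independently for each neighbor $u$ of $v$, one child of type $u$ with probability $q$. Let $T_v$ be the total population when we start from one individual of type $v$. For $h\in(0,1)$, put
\[
y_v=1-\BBE(1-h)^{T_v}>0\qquad\text{and}\qquad\lambda_v=q\sum_{u\in N(v)}y_u .
\]
Conditioning on the first generation gives
\[
1-y_v=(1-h)\prod_{u\in N(v)}(1-qy_u)\le e^{-\lambda_v}\le\frac1{1+\lambda_v}.
\]
Thus $y_v\ge\lambda_v/(1+\lambda_v)$, and consequently
\[
\sum_v(1+\lambda_v)\ge\sum_v\frac{\lambda_v}{y_v}
=q\sum_{uv\in E(G)}\Big(\frac{y_u}{y_v}+\frac{y_v}{y_u}\Big)\ge2qe(G)\ge(1+\beta)n .
\]
Let $h\to0$, and keep the same notation for the limits. Then $y_v=\BBP(T_v=\infty)$, and we still have $y_v\ge\lambda_v/(1+\lambda_v)$ and $\sum_v\lambda_v\ge\beta n$. As $x^2/(1+x)$ is convex and increasing for $x\ge0$,
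\begin{equation}\label{eq:pairs}
2q\sum_{uv\in E(G)}y_uy_v=\sum_vy_v\lambda_v\ge\sum_v\frac{\lambda_v^2}{1+\lambda_v}\ge\frac{\beta^2}{1+\beta}\,n .
\end{equation}

Run the process from $v$, one individual at a time, until it dies out or at least $s$ individuals have appeared. When treating an individual of type $u$, use the edge $uw$ of $G_q$ to decide on a child of a type $w$ not yet seen. For the types already seen, use independent coins. At most $s^2$ such coins are tossed. As long as they all fail, no edge is used twice, and the individuals correspond to distinct vertices in the component of $v$. Hence $\BBP(v\in Y_1)\ge y_v-s^2q$. By Harris's inequality and \eqref{eq:pairs},
\[
\BBE\,e_G(Y_1)\ge\sum_{uv\in E(G)}(y_uy_v-2s^2q)=\Omega(nk).
\]
Adding or removing an edge changes $Y_1$ by at most $2s$ vertices, and so changes $e_G(Y_1)$ by at most $2s\Delta$. By the Efron--Stein inequality, the variance of $e_G(Y_1)$ is at most $nk^{2+o(1)}=o(n^2k^2)$. Chebyshev's inequality completes the proof.
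\end{proof}

Cutting components into connected sets of similar size before a last round of exposure is the approach taken for minors in \cite{FrKr,ErKaKr}, and we do the same.

\begin{proof}[Proof of Lemma \ref{lem:pieces}]
If $d$ is bounded, let $Y_1$ be given by Lemma \ref{lem:super} for $G_{p_1}$. It consists of at most $n/\log k$ components. If $d\to\infty$, let $Y_1=V(G)$, which consists of $n$ single vertices. In both cases Lemma \ref{lem:dfs}, applied to $G[Y_1]$ with $q=p_2$, shows that a.a.s.\ only $o(nk)$ edges of $G[Y_1]$ join different components of $G'=G_{p_1}\cup G_{p_2}$. At most $nm=o(nk)$ edges of $G$ lie inside components of order less than $m$. So the components of $G'$ of order at least $m$ together span at least $e_G(Y_1)-o(nk)$ edges of $G$.

A tree with at least $m$ vertices can be partitioned into subtrees $P$, each having a vertex $v$ with $m\le|P|\le m\deg(v)$. To see this, root the tree and take a deepest vertex $v$ whose subtree has at least $m$ vertices. If at least $m$ other vertices remain, cut this subtree off and repeat. Otherwise take the whole tree. We partition a spanning tree of each component of $G'$ of order at least $m$ in this way.

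Let $K=6p\Delta+10\log k=k^{o(1)}$, and discard the parts of size more than $m'=mK$. Each of them has size at most $m\Delta$ and contains a vertex of degree more than $K$ in $G'$. A given vertex has such a degree with probability at most $2^{-K}\le k^{-6}$, so a.a.s.\ at most $nk^{-5}$ parts are discarded. They meet at most $nk^{-5}m\Delta^2=o(nk)$ edges of $G$. The union $Y_2$ of the remaining parts therefore satisfies
\[
\sum_v\deg_G(v,Y_2)\ge2e_G(Y_1)-o(nk).
\]
If $d$ is bounded, the right side is at least $2\xi nk$ for some constant $\xi>0$. If $d\to\infty$, it is at least $(1-\varepsilon/5)nk$, and we put $\xi=1-\varepsilon/4$. In both cases the set $X_2$ of vertices with $\deg_G(v,Y_2)\ge\xi k$ has size $\Omega(nk/\Delta)=nk^{-o(1)}$.

It remains to make the two sets disjoint. Drop each remaining part independently with probability $\varepsilon/10$. The parts that are kept are our pieces, and $Y$ is their union. Let $X$ be the set of $v\in X_2\setminus Y$ with $\deg_G(v,Y)\ge(1-\varepsilon/5)\xi k$. For $v\in X_2$, the variable $\deg_G(v,Y)$ has mean $(1-\varepsilon/10)\deg_G(v,Y_2)$ and variance at most $m'\deg_G(v,Y_2)$, where $m'=o(k)$. Also, $v\notin Y$ with probability at least $\varepsilon/10$. Hence $\BBP(v\in X)\ge\varepsilon/10-o(1)$, and some choice of pieces satisfies (b).

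If $d$ is bounded, (c) holds for a small constant $\theta$. If $d\to\infty$, it holds because $(1-\frac\varepsilon2)(1-\frac\varepsilon5)(1-\frac\varepsilon4)\ge1-\varepsilon$.
\end{proof}

\section{Large edge probabilities}\label{sec:large}

We now turn to the range in which $d$ is a power of $k$.

\begin{thm}\label{thm:large}
For all $\varepsilon\in(0,\frac1{100}]$ and $\sigma\in(0,\frac12)$ there is $\alpha\in(0,1)$ such that the following holds. If $G$ has average degree at least $k$ and $k^\sigma\le d\le\alpha\sqrt k$, then a.a.s.\ $\tcl(G_p)\ge(1-7\varepsilon)d$.
\end{thm}

Our main results follow quickly from this and Theorem \ref{thm:small}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
We may assume that $\varepsilon\le\frac1{100}$. For Theorem \ref{thm:main}, pass to a subsequence on which $\log d/\log k$ converges. If the limit is zero, apply Theorem \ref{thm:small}. Otherwise $D=(1+o(1))d$, and we apply Theorem \ref{thm:large} with $\varepsilon/8$ in place of $\varepsilon$.

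For Theorem \ref{thm:all}, let $\alpha$ be given by Theorem \ref{thm:large} for the values $\frac1{100}$ and $\frac13$, and put $c=\alpha/2$. If $d\le k^{1/3}$, use Theorem \ref{thm:main}. Otherwise $D=(1+o(1))d$, and we use Theorem \ref{thm:large} with edge probability $\min\{p,\alpha k^{-1/2}\}$.
\end{proof}

For the rest of the section, $\varepsilon$ and $\sigma$ are fixed as in Theorem \ref{thm:large}, the constant $\alpha$ is sufficiently small in terms of them, and $k^\sigma\le d\le\alpha\sqrt k$.

\subsection{A locally sparse expander}

Put $a=40\log k$, and call a graph \emph{locally sparse} if
\begin{equation}\label{eq:sparse}
e(X,Y)\le a|Y|+20p|X||Y|\qquad\text{for all vertex sets $X\subseteq Y$.}
\end{equation}
This property passes to subgraphs.

\begin{lem}\label{lem:clean}
If $G$ has average degree at least $(1-\varepsilon/2)k$ and maximum degree at most $k^3$, then a.a.s.\ $G_p$ has a locally sparse subgraph of average degree at least $(1-\varepsilon)d$.
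\end{lem}
\begin{proof}
Call a set $Y$ \emph{bad} if $G[Y]$ is connected and \eqref{eq:sparse} fails in $G_p$ for some $X\subseteq Y$. Fix $X\subseteq Y$ with $|Y|=y$. A failure requires more than $ay/2+10p|X|y$ edges to be present out of at most $|X|y$. This has probability at most $2^{-ay/2}\le k^{-13y}$. A vertex lies in at most $(ek^3)^y$ connected sets of size $y$, so it lies in a bad set with probability at most $\sum_{y\ge1}(2ek^{-10})^y\le k^{-9}$.

Let $n=|V(G)|$. By Markov's inequality, a.a.s.\ the vertices in bad sets meet at most $n$ edges. Delete these vertices. By Chernoff's inequality, a.a.s.\ at least $(1-\varepsilon)dn/2$ edges of $G_p$ remain. In the remaining graph, \eqref{eq:sparse} follows for every $Y$ by summing over the components of $G[Y]$.
\end{proof}

Local sparseness will mostly be used through the next observation.

\begin{lem}\label{lem:few}
Let $r\ge8a$, and let $Z$ be a set of at most $r/(80p)$ vertices in a locally sparse graph. Then at most $4a|Z|/r$ vertices have $r$ or more neighbors in $Z$.
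\end{lem}
\begin{proof}
Otherwise $|Z|\ge r$, and there is a set $X$ of such vertices with $4a|Z|/r<|X|\le|Z|$. Applying \eqref{eq:sparse} with $Y=X\cup Z$ gives
\[
r|X|\le2a|Z|+40p|X||Z|\le2a|Z|+r|X|/2,
\]
a contradiction.
\end{proof}

Next we pass to an expander. The lemma below is a variant of the sublinear expander lemma of Koml\'os and Szemer\'edi \cite{KoSz}, in the robust form of Haslegrave, Kim, and Liu \cite{HaKiLi}. For a vertex set $X$ in a graph $H$, define
\[
b_H(X)=\sum_{v\in V(H)\setminus X}\min\{1,\deg_H(v,X)/d\}.
\]
This is at most the number of neighbors of $X$ outside $X$. Put
\[
\gamma=\frac{\sigma}{100},\qquad\kappa=\frac{k}{100},\qquad\rho_0=\frac{\varepsilon\gamma}2,\qquad\psi(x)=\min\{x,\kappa^\gamma x^{1-\gamma}\}.
\]

\begin{lem}\label{lem:expander}
Every locally sparse graph of average degree at least $(1-\varepsilon)d$ has a subgraph $H$ of order $N\ge2\kappa$ such that
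\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(a)] $e(H)\ge(1-2\varepsilon)dN/2$, and $e(U)\le d|U|/2$ for every proper subset $U$ of $V(H)$;
\item[(b)] $b_H(X)\ge\rho_0\psi(|X|)$ whenever $|X|\le N/2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\varphi(x)=\frac d2\big((1-\varepsilon)x-\varepsilon\psi(x)\big)$. Choose a nonempty subgraph $H$ of minimum order $N$ subject to $e(H)\ge\varphi(N)$. Then (a) holds. Taking $X=Y=V(H)$ in \eqref{eq:sparse} gives $(1-2\varepsilon)d\le a+20pN$, so $N\ge k/40\ge2\kappa$.

Let $|X|=x$ with $1\le x\le N/2$. Let $Y$ be the set of vertices outside $X$ with at least $d$ neighbors in $X$, and put $y=|Y|$. If $X\cup Y=V(H)$, then $b_H(X)\ge x$ and we are done. Otherwise we use that exactly $d(b_H(X)-y)$ edges go from $X$ to the complement of $X\cup Y$. Every other edge lies inside $X\cup Y$ or avoids $X$, so by minimality
\[
\varphi(N)\le\varphi(x+y)+\varphi(N-x)+d(b_H(X)-y)\le\varphi(x)+\varphi(N-x)+d\,b_H(X).
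\]
Hence $b_H(X)\ge\frac\varepsilon2\big(\psi(x)+\psi(N-x)-\psi(N)\big)$. Now $N-x\ge\max\{x,\kappa\}$, and for $z>N-x$ we have $\psi'(z)=(1-\gamma)\psi(z)/z\le(1-\gamma)\psi(x)/x$. So $\psi(N)-\psi(N-x)\le(1-\gamma)\psi(x)$, which proves (b).
\end{proof}

From now on, $H$ is a locally sparse graph with the properties in Lemma \ref{lem:expander}. Put $\rho=\rho_0(\kappa/N)^\gamma$. Then
\begin{equation}\label{eq:rho}
b_H(X)\ge\rho|X|\qquad\text{whenever }|X|\le N/2.
\end{equation}
The expansion weakens as $N$ grows, but the extra room more than makes up for this. Indeed, since $4\gamma\le1$,
\begin{equation}\label{eq:room}
d^2\rho^{-4}\le\alpha^2k\,\rho_0^{-4}\,\frac N\kappa=100\alpha^2\rho_0^{-4}N,
\end{equation}
and the coefficient of $N$ is as small as we wish. This is why no logarithmic factor is lost when $d$ is of order $\sqrt k$.

When $N$ is polynomial in $k$, most of $H$ keeps a small diameter after a set of vertices is deleted.

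\begin{lem}\label{lem:core}
There is a constant $C=C(\sigma)\ge4$ such that the following holds if $N\le k^4$. For every set $W$ with $|W|\le\rho^2N/24$ there is a set $W'\supseteq W$ with $|W'|\le3|W|/\rho$ such that any two vertices of $H-W'$ are joined in $H-W'$ by a path with at most $C\rho^{-2}$ vertices.
\end{lem}
\begin{proof}
Let $Q\subseteq V(H)\setminus W$ be maximal subject to $|Q|\le N/2$ and $b_{H-W}(Q)\le\rho|Q|/2$. By \eqref{eq:rho} we have $b_{H-W}(Q)\ge\rho|Q|-|W|$, so $|Q|\le2|W|/\rho$. Put $W'=W\cup Q$ and $H'=H-W'$. Then $|W'|\le3|W|/\rho\le\rho N/8$.

Every $X\subseteq V(H')$ with $|X|\le N/2$ satisfies $b_{H'}(X)\ge\rho|X|/2$. For $|X|\le N/4$ this follows from the maximality of $Q$, since $b_{H-W}(Q\cup X)\le b_{H-W}(Q)+b_{H'}(X)$. For larger $X$ it follows from $b_{H'}(X)\ge\rho|X|-|W'|$.

Taking $X$ to be a single vertex shows that $H'$ has minimum degree at least $r=\rho d/2$. As $N\le k^4$, we have
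\begin{equation}\label{eq:rhod}
\rho\ge\rho_0k^{-4\gamma}\ge d^{-1/20},
\end{equation}
and so $r\ge4a\sqrt d$. Let $B_j$ be the ball of radius $j$ around any vertex of $H'$. Every vertex of $B_j$ has at least $r$ neighbors in $B_{j+1}$. By Lemma \ref{lem:few}, either $|B_{j+1}|>\rho k/160$ or $|B_{j+1}|\ge\sqrt d\,|B_j|$. It follows that $|B_j|>\rho k/160$ for $j=\lceil2/\sigma\rceil$.

After that, the ball grows by a factor of at least $1+\rho/2$ in each step until it has more than $N/2$ vertices. Since $N/\kappa\le\rho^{-1/\gamma}$, the number of these steps is at most
\[
1+\frac4\rho\log\frac N{\rho\kappa}\le1+4\Big(1+\frac1\gamma\Big)\rho^{-2}.
\]
Any two balls with more than $N/2$ vertices intersect, and the lemma follows.
\end{proof}

\subsection{Building units}

As in the work of Liu and Montgomery \cite{LiMo}, we attach to each candidate branch vertex a tree with few inner vertices and many leaves. Put
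\[
u=\lceil(1-4\varepsilon)d\rceil\qquad\text{and}\qquad\ell=\lfloor(1-5\varepsilon)d\rfloor,
\]
so that $u-\ell\ge\varepsilon d$. An \emph{$M$-unit} has a \emph{root} and $u$ \emph{arms}. The arms are paths of length one or two which start at the root and are otherwise disjoint. The last vertex of an arm is its \emph{tip}, and each tip is assigned $M$ of its neighbors as \emph{leaves}.

A family of $M$-units is a \emph{system} if arms of different units are vertex-disjoint and the leaf sets of all the tips are pairwise disjoint. A leaf is allowed to lie on an arm. The \emph{interior} of a system is the set of all vertices on its arms, roots included. A system of at most $\ell$ units has at most $2d^2$ interior vertices, $d^2$ tips and $d^2M$ leaves.

\begin{lem}\label{lem:units}
If $M$ is a positive integer with $M\le\sqrt d$ and $d^2M\le\varepsilon N/2$, then $H$ contains a system of $\ell$ $M$-units.
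\end{lem}
\begin{proof}
Given a system of fewer than $\ell$ units, with interior $I$ and set of leaves $S$, we add one more. By \eqref{eq:sparse} with $Y=V(H)$, at most $(a+40\alpha^2d)N\le\varepsilon dN/4$ edges meet $I$. By Lemma \ref{lem:expander} (a), at most $\varepsilon dN/4$ edges lie inside $S$. Delete $I$ and the edges inside $S$, and then repeatedly delete vertices of degree less than $d/3$. We obtain a graph $H_1$ of average degree at least $(1-3\varepsilon)d$ and minimum degree at least $d/3$, and we work in $H_1$.

Call a vertex \emph{good} if it has at least $d/6$ neighbors outside $S$. All vertices of $S\cap V(H_1)$ are good. So a vertex which is not good has at least $d/6$ good neighbors.

Choose a vertex $v$ together with a set $R$ of $\lceil(1-3\varepsilon)d\rceil$ of its neighbors. Take a maximal family of arms from $v$, disjoint apart from $v$, of the form $vx$ or $vxz$ with $x\in R$ and $z\notin R$, whose tips are assigned disjoint sets of $M$ leaves outside $S$. Let $Z$ consist of $v$, $R$, and these arms and leaves. Then $|Z|\le(M+3)d=o(k)$. Call a vertex \emph{saturated} if it has at least $d/20$ neighbors in $Z$. By Lemma \ref{lem:few}, at most $80a(M+3)=o(d)$ vertices are saturated.

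A good unsaturated vertex has at least $d/6-d/20\ge M$ neighbors outside $S\cup Z$. Suppose that some unsaturated $x\in R$ lies on no arm. If $x$ is good, we can add the arm $vx$. Otherwise $x$ has a good unsaturated neighbor $z\notin Z$, and we can add the arm $vxz$. Both contradict maximality. Hence there are at least $|R|-o(d)\ge u$ arms, and any $u$ of them form the new unit.
\end{proof}

\subsection{Connecting the units}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Apply Lemma \ref{lem:hubs} with $\zeta=\varepsilon/2$ and $t=\lceil d\rceil$. It allows us to assume that $G$ has a subgraph satisfying the hypothesis of Lemma \ref{lem:clean}. By Lemmas \ref{lem:clean} and \ref{lem:expander}, $G_p$ then a.a.s.\ contains a graph $H$ as above. We will find a system of $\ell$ units in $H$ and connect all but at most $\varepsilon d$ of them in pairs. This suffices, as $\ell-\varepsilon d\ge(1-7\varepsilon)d$.

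\medskip
\noindent\textbf{Case 1. $N\le k^4$.}
\smallskip

Let $L=C\rho^{-2}$, with $C$ from Lemma \ref{lem:core}, and let $M=\lceil3L/(\rho\varepsilon^2)\rceil$. By \eqref{eq:rhod} we have $M\le\sqrt d$. By \eqref{eq:room} we have $d^2M\le\varepsilon N/2$ and $d^2L\le\rho^2N/24$. Take a system of $\ell$ $M$-units from Lemma \ref{lem:units}, with interior $I$.

A \emph{connector} is a path between tips of two different units with at most $L$ internal vertices, none of them in $I$. Take a maximal family of vertex-disjoint connectors, with at most one for each pair of units. Let $W$ consist of $I$ and the vertices of these connectors. Then $|W|\le2d^2+d^2L/2\le d^2L$, so Lemma \ref{lem:core} provides a set $W'$.

Every unit has at least $u-\ell\ge\varepsilon d$ unused tips. Call a unit \emph{dead} if all leaves of its unused tips lie in $W'$. As the leaf sets are disjoint, the number of dead units is at most
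\[
\frac{|W'|}{\varepsilon dM}\le\frac{3dL}{\rho\varepsilon M}\le\varepsilon d.
\]
Any two units which are not dead are already joined by a connector. Otherwise, a short path in $H-W'$ between leaves of their unused tips would give a new one. The roots of these units are therefore the branch vertices of a topological clique.

\medskip
\noindent\textbf{Case 2. $N>k^4$.}
\smallskip

We first show that $H$ has a $K_k$-model. If not, Theorem \ref{thm:AST} gives a separation $(A,B)$ of order at most $k^{3/2}N^{1/2}\le N^{7/8}$. The smaller of $A\setminus B$ and $B\setminus A$ has between $N/4$ and $N/2$ vertices. Then \eqref{eq:rho} gives $N^{7/8}\ge\rho N/4\ge\rho_0N^{1-\gamma}/4$, which is false for large $k$.

Let $M=\lceil4/(\rho_0\varepsilon^2)\rceil$, and take a system of $\ell$ $M$-units from Lemma \ref{lem:units}, with interior $I$ and set of tips $T$. Let $\Gamma=H-(I\setminus T)$. At least $k-2d^2\ge3|T|$ branch sets lie in $\Gamma$. By Lemma \ref{lem:link}, $\Gamma$ has a separation $(A,B)$ of order at most $|T|$ such that $T\subseteq A$, the set $A\cap B$ is linked in $\Gamma$, and $|B\setminus A|\ge k-3d^2>\kappa$.

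Put $W=(A\cap B)\cup(I\setminus T)$, so that $|W|\le|I|\le2d^2$. Let $X$ be the smaller of $A\setminus B$ and $B\setminus A$. In $H$, all neighbors of $X$ outside $X$ lie in $W$. By Lemma \ref{lem:expander} (b), $\psi(|X|)\le2d^2/\rho_0<\kappa$. Hence $|X|\le2d^2/\rho_0<\kappa$, and so $X=A\setminus B$.

The leaves of the tips in $X$ lie in $X\cup W$. Thus $X$ contains at most $4d^2/(\rho_0M)\le\varepsilon^2d^2$ tips, and at most $\varepsilon d$ units have more than $\varepsilon d$ tips in $X$. Each of the other units has at least $\ell$ tips in $A\cap B$. For every pair of these units, choose one such tip from each, never using a tip twice. As $A\cap B$ is linked, the chosen pairs of tips can be joined by disjoint paths in $\Gamma$. These paths avoid the roots and the middle vertices of all arms, so together with the corresponding arms they form a topological clique.
\end{proof}

\section{Concluding remarks}

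We have determined the order of the topological clique that is guaranteed in a random subgraph of a graph of average degree $k$. The answer is asymptotically exact for $\frac{1+\varepsilon}{k}\le p=o(k^{-1/2})$, and exact up to a constant factor for all larger $p$. Our argument does not give the best constant in the second range. For $p=1$, this is the classical problem of finding the best constant in the theorem of \cite{BoTh,KoSz}. It would already be interesting to know whether the complete graph remains asymptotically the worst host at $p=\lambda k^{-1/2}$ for small fixed $\lambda$.

We have also kept $\varepsilon$ fixed. When $p=\frac{1+\varepsilon}{k}$ with $\varepsilon\to0$, a vertex of large degree may have few neighbors in the giant component other than those in trees hanging from it, so the maximum degree need no longer be the right benchmark. One may ask whether $K_{k+1}$ is still asymptotically extremal in this range.

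\end{document}
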